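\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\spc}{\textsc{spc}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the FPTAS for Travelling on Graphs with Highway Dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Disser, Feldmann, Klimm and K\"onemann [WG~2019] proved that the Travelling
Salesperson problem (TSP) and the Steiner Tree problem (STP) have fully
polynomial time approximation schemes on graphs of highway dimension~$1$. We
give a short, self-contained proof. In every connected subgraph of such a graph,
one vertex meets all edges longer than half the longest edge. Once the very
short edges are contracted and the very long ones deleted, repeatedly removing
this vertex orders the graph so that a single left-to-right pass finds an
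optimum solution. The algorithm computes no hubs, nets, tree decompositions or
constant-factor approximations.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices and non-negative
rational edge lengths~$w$. The \textsc{Travelling Salesperson} problem (TSP) is
to find a shortest closed walk through all vertices. In the \textsc{Steiner
Tree} problem (STP) we also receive a non-empty set $R\subseteq V$ of
\emph{terminals}, and look for a connected subgraph of least total length that
contains~$R$. Both problems are $\mathsf{APX}$-hard~\cite{BP89,PY93}, so
approximation schemes can be expected only for structured inputs, such as points
in the plane~\cite{Arora98}.

Transportation networks are another source of structured inputs. To describe
them, Abraham et al.~\cite{AFGW10} introduced the \emph{highway dimension},
which is small if at each length scale a locally sparse set of vertices meets
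all shortest paths. We use the same version of this parameter
as~\cite{DFKK,Feldmann19}. Write $B_v(r)$ for the set of vertices at distance at
most $r$ from~$v$. Shortest paths need not be unique.

\begin{definition}\label{dfn:hd}
The \emph{highway dimension} of $G$ is the least integer $h$ such that for every
\emph{scale} $r>0$ there is a set $\spc(r)\subseteq V$ of \emph{hubs} with two
properties: every shortest path with length in $(r,2r]$ contains a vertex of
$\spc(r)$, and every ball $B_v(2r)$ contains at most $h$ vertices of $\spc(r)$.
\end{definition}

\subsection{Our results}

A \emph{fully polynomial time approximation scheme (FPTAS)} takes an instance
and a number $\eps\in(0,1]$, and returns a $(1+\eps)$-approximation in time
polynomial in the input size and~$1/\eps$. We give a simpler proof of the main
theorem of Disser, Feldmann, Klimm and K\"onemann.

\begin{theorem}[Disser et al.~\cite{DFKK}]\label{thm:main}
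On graphs of highway dimension~$1$ there is a deterministic FPTAS for TSP, and
one for STP.
\end{theorem}

The proof takes up Sections~\ref{sec:structure} and~\ref{sec:scheme}. It assumes
nothing beyond Dijkstra's algorithm, Euler tours and Gaussian elimination. In
particular, it includes the exact algorithm for graphs of small width, which is
a black box in~\cite{DFKK}.

\subsection{Techniques}

Disser et al.\ first show that a component formed by edges of length at most
$2r$ contains at most one hub of scale~$r$. They arrange these components in
levels, attach a set of interface points to each, and verify that the result is
a tree decomposition. To reduce its width they compute a constant-factor
approximation, bound the diameters of the components in order to obtain a net,
and project the decomposition onto that net. Building the decomposition needs a
further algorithm that finds the hubs. The reduced instance is then solved by
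the algorithms of Bodlaender et al.~\cite{BCKN15}.

We keep the plan of trading a small error for logarithmic width. The
simplification comes from using the highway dimension only once, to derive a
statement about edge lengths alone, which we call the \emph{star property}.
Unlike Definition~\ref{dfn:hd}, this property obviously survives the deletion of
vertices and edges and the contraction of the shortest edges. This has three
consequences.
\begin{itemize}
\item We can round the instance first and decompose it afterwards. No net is
needed, and no decomposition has to be carried from one graph to another.
\item The decomposition is a one-line recursion: in each component, remove a
vertex that meets all long edges. This halves the maximum edge length, and the
vertex is found by inspection. Levels, interface points and the computation of
hubs all disappear.
\item The recursion yields a linear order instead of a tree. The exact algorithm
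then needs only one kind of step, and is short enough to prove in full for both
problems at once.
\end{itemize}

\subsection{Related work}

The closest work is~\cite{DFKK}; our comparisons refer to its arXiv version. The
star property is a hub-free form of its first structural lemma. The
contradiction in our proof of Lemma~\ref{lem:star}, which exhibits two disjoint
shortest paths at a larger scale, is also taken from there. We reach it through
a shortest-path forest, which removes the choice of a closest pair of hubs and
the case analysis along a path between them. The journal version of~\cite{DFKK}
shows that both problems are weakly $\mathsf{NP}$-hard for highway
dimension~$1$. We do not revisit hardness.

The recursion in Lemma~\ref{lem:order} is the usual way to bound pathwidth by
the height of an elimination tree (cf.~\cite{BGHK95}), and rounding away tiny
distances is a standard step (cf.~\cite{Arora98}). Lemma~\ref{lem:exact} is
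known. Given a tree decomposition of width $t$, a minimum-weight Steiner
tree~\cite{BCKN15} and a shortest closed walk through prescribed
vertices~\cite{SS22} can be computed deterministically in time $2^{O(t)}$ times
a polynomial. Our proof of the lemma is a compact instance of the rank-based
method of Bodlaender et al.~\cite{BCKN15}, with a variant of the Cut\&Count
parity test of Cygan et al.~\cite{CNPPRW11}. As in~\cite{SS22}, tours are
treated as connected multigraphs with even degrees.

For larger constant highway dimension, Feldmann et al.~\cite{FFKP18} gave
quasi-polynomial time approximation schemes for both problems, and Feldmann and
Filtser~\cite{FF26} gave a polynomial time approximation scheme for TSP. These
results use other definitions of the parameter (see~\cite{Blum19,FF26} for
comparisons). Their running times are not polynomial in $1/\eps$, so they do not
imply Theorem~\ref{thm:main}.

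\section{Structure of graphs with highway dimension 1}\label{sec:structure}

Let $G$ have highway dimension~$1$, and fix sets $\spc(r)$ as in
Definition~\ref{dfn:hd}. An edge longer than the distance between its ends lies
on no shortest path and in no optimum solution. We delete all such edges, so
from now on \emph{every edge of $G$ is a shortest path}. We write $w(\cdot)$
also for the total length of a path or of a multiset of edges.

\begin{definition}
A graph has the \emph{star property} if every connected subgraph $K$ with at
least one edge has a vertex incident to all edges of $K$ longer than $\ell/2$,
where $\ell$ is the maximum edge length in~$K$.
\end{definition}

\begin{lemma}\label{lem:star}
The graph $G$ has the star property.
\end{lemma}

\begin{proof}
Let $K$ be a connected subgraph with maximum edge length $2r$. We may assume
$r>0$. Every edge of $K$ longer than $r$ has an end in $\spc(r)$, so it suffices
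to show that $K$ contains at most one vertex of $\spc(r)$.

Suppose it contains two. Run Dijkstra's algorithm in $G$ from all hubs of
$\spc(r)$ simultaneously. This partitions $V$ into trees, one rooted at each
hub, such that the tree path from any vertex to its root is a shortest path to a
nearest hub. Since $K$ is connected, one of its edges $e=\{u,v\}$ joins two
different trees. Let $P$ and $Q$ be the tree paths from $u$ and $v$ to their
roots, named so that $w(Q)\le w(P)$. Define $s$ by $2s=w(e)+w(Q)$. As $e$
followed by $Q$ leads from $u$ to a hub,
\[
  w(Q)\le w(P)\le 2s,
\]
and the ball $B_u(2s)$ contains both $P$ and $Q$.

In particular this ball contains two vertices of $\spc(r)$, so $s>r$. Thus
$w(e)\le 2r<2s$, which gives $0<w(Q)\le w(P)$. Hence neither end of $e$ is in
$\spc(r)$, and so $w(e)\le r<s$. It follows that $w(Q)=2s-w(e)>s$. Now $P$ and
$Q$ are vertex-disjoint shortest paths with lengths in $(s,2s]$. Therefore
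$B_u(2s)$ contains two vertices of $\spc(s)$, a contradiction.
\qed\end{proof}

Hubs play no further role. The \emph{boundary} $\partial U$ of a vertex set $U$
consists of the vertices of $U$ that have a neighbour outside~$U$. The
\emph{width} of a vertex ordering is the largest size of the boundary of a
prefix.

\begin{lemma}\label{lem:order}
Let $H$ be a graph with the star property whose edge lengths lie in
$(\delta,2^k\delta]$, for some $\delta\ge0$ and some integer $k\ge0$. Then an
ordering of $H$ of width at most $k$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $k$. If $H$ has no edges, as is the case for $k=0$, any
ordering has width~$0$. Otherwise we list the components one after another. A
prefix then splits at most one component, so we may assume that $H$ is
connected. Put first a vertex $x$ incident to all edges longer than half the
longest edge. The graph $H-x$ inherits the star property, and its edge lengths
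lie in $(\delta,2^{k-1}\delta]$. Append its ordering of width at most $k-1$.
Each prefix gains at most the one boundary vertex~$x$. Finding $x$ takes
polynomial time, and each vertex is placed only once.
\qed\end{proof}

\section{Approximation schemes}\label{sec:scheme}

We treat the two problems together, declaring all vertices terminals in the case
of TSP. A multiset $F$ of edges \emph{connects the terminals} if they lie in one
component of $(V,F)$. It is a \emph{solution} if it connects the terminals and,
for TSP, gives every vertex even degree. By Euler's theorem, both problems
amount to finding a solution of minimum length~$\OPT$. We write $+$ for the
union of multisets, adding multiplicities.

Let $D$ be the largest distance between two terminals. Every solution contains a
path of length at least $D$, and joining the terminals in a cyclic order by
shortest paths gives a solution. Hence $D\le\OPT\le nD$. Set
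\[
  \delta=\frac{\eps D}{2n}\qquad\text{and}\qquad
  k=\Big\lceil\log_2\frac{2n^2}{\eps}\Big\rceil,
  \qquad\text{so that}\quad nD\le 2^k\delta .
\]
Let $L$ be a maximal forest among the edges of length at most $\delta$, and call
the components of $(V,L)$ \emph{clusters}. The graph $G'$ has the clusters as
its vertices. For any two clusters joined by an edge of length at most $nD$, it
keeps one shortest such edge. A cluster is a terminal of $G'$ if it contains a
terminal of~$G$.

\begin{lemma}\label{lem:reduced}
An ordering of $G'$ of width at most $k$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The edge lengths of $G'$ lie in $(\delta,2^k\delta]$, so by
Lemma~\ref{lem:order} it suffices to check the star property. Let $K'$ be a
connected subgraph of $G'$ with at least one edge. Replacing each of its
clusters by the corresponding tree of $L$ gives a connected subgraph $K$ of $G$
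with the same maximum edge length. Lemma~\ref{lem:star} provides a vertex for
$K$, and the cluster of that vertex works for~$K'$.
\qed\end{proof}

The next lemma holds for arbitrary graphs. It is a special case of the results
of~\cite{BCKN15,SS22}, and we prove it to keep the argument self-contained.

\begin{lemma}\label{lem:exact}
Let $H$ be a simple graph with edge lengths and terminals that has a solution.
Given an ordering $v_1,\dots,v_m$ of $H$ of width at most $k$, an optimum
solution can be found in time $2^{O(k)}$ times a polynomial in the input size.
\end{lemma}

\begin{proof}
Fix a terminal $t$. A \emph{colouring} of a vertex set gives $t$ the colour~$0$,
other terminals a colour in $\{0,1\}$, and non-terminals a colour in
$\{0,1,2\}$. It \emph{respects} a multiset $F$ of edges if the two ends of each
edge of $F$ have the same colour. A component of $(V(H),F)$ then has one
possible colour if it contains $t$, two if it contains a terminal but not $t$,
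and three otherwise. Hence
\begin{equation}\label{eq:parity}
  F\text{ connects the terminals}\iff
  \text{the number of colourings of $V(H)$ respecting $F$ is odd.}
\end{equation}

Let $V_i=\{v_1,\dots,v_i\}$. Call a multiset $S$ of edges inside $V_i$
\emph{good for $i$} if it has a \emph{completion}, that is, a multiset $A$ of
edges not inside $V_i$ such that $S+A$ is an optimum solution. We may take $A$
to use each edge at most twice, since deleting two of three copies of an edge
leaves a solution. Starting with $\mathcal S_0=\{\emptyset\}$, we compute
families $\mathcal S_i$ of at most $6^k$ multisets, one of which is good
for~$i$. At the end we return the shortest solution in~$\mathcal S_m$.

\smallskip\noindent\emph{Extending.}
The neighbours of $v_i$ in $V_{i-1}$ belong to $\partial V_{i-1}$, so there are
at most $k$ of them. Add the edges from $v_i$ to these neighbours to each member
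of $\mathcal S_{i-1}$, with multiplicities $0$, $1$ or $2$, in all possible
ways. This gives at most $18^k$ \emph{candidates}, one of which is good for~$i$.

\smallskip\noindent\emph{Pruning.}
Let $X=\partial V_i$. No completion touches $V_i\setminus X$. For TSP we
therefore discard the candidates with an odd-degree vertex outside $X$, and
split the rest into at most $2^k$ classes according to their sets of odd-degree
vertices. For STP all candidates form one class.

For a candidate $S$ and a colouring $\sigma$ of $X$, let $f_S(\sigma)$ be the
number of extensions of $\sigma$ to $V_i$ that respect~$S$. This number is easy
to compute, as a product over the components of $(V_i,S)$. Regard $f_S$ as a
vector over $\mathrm{GF}(2)$ with at most $3^k$ coordinates. Scan each class by
non-decreasing length, and keep $S$ exactly when $f_S$ is not in the span of the
vectors already kept from that class. The kept candidates form $\mathcal S_i$.
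There are at most $2^k3^k$ of them, and Gaussian elimination finds them within
the stated time.

It remains to see that one of them is good. Let $S$ be a good candidate with
completion~$A$. Let $g(\sigma)$ be the number of extensions of $\sigma$ to
$X\cup(V(H)\setminus V_i)$ that respect~$A$. For any candidate $S'$, the edges
of $S'$ and those of $A$ can meet only in $X$, so the number of colourings of
$V(H)$ respecting $S'+A$ is
\[
  \sum_\sigma f_{S'}(\sigma)\,g(\sigma).
\]
By~\eqref{eq:parity} this is odd for $S'=S$. Modulo~$2$, the vector $f_S$ is a
sum of vectors $f_{S'}$ of kept candidates $S'$ from the class of $S$ with
$w(S')\le w(S)$. So the displayed number is odd for one such $S'$ as well. Then
$S'+A$ connects the terminals, is no longer than $S+A$, and for TSP has the same
degree parities. Thus $S'$ is good for~$i$.
\qed\end{proof}

The theorem now follows by solving $G'$ exactly and adding back the forest~$L$.

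\begin{proof}[of Theorem~\ref{thm:main}]
An optimum solution of $G$ has no edge longer than $nD$. Drop its edges inside
clusters, and replace each remaining edge by the edge of $G'$ between the same
clusters. The terminals stay connected, and for TSP the degree of each cluster
is a sum of even degrees minus twice the number of edges dropped inside it. So
$G'$ has a solution of length at most $\OPT$. By Lemmas~\ref{lem:reduced}
and~\ref{lem:exact} we can find an optimum solution $F'$ of $G'$ in time
polynomial in the input size and $1/\eps$, because
$2^{O(k)}=(2n/\eps)^{O(1)}$.

Read $F'$ as a multiset of edges of~$G$. Then $F'+L$ connects the terminals
of~$G$, and for STP we return it. For TSP, the degrees of $F'+L$ have an even
sum over each cluster, so each cluster has an even number of odd-degree
vertices. Pair these up within each cluster. Let $J\subseteq L$ consist of the
edges that lie on an odd number of the paths in $L$ between paired vertices.
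Then $F'+L+J$ has only even degrees, and we return it. In both cases the length
is at most
\[
  w(F')+2w(L)\le\OPT+2n\delta=\OPT+\eps D\le(1+\eps)\OPT,
\]
as required.
\qed\end{proof}

\section{Conclusions}

The star property is all that the approximation schemes need from the highway
dimension. Two small extensions come at no cost. First, the argument for TSP
never uses that all vertices are terminals, so it also gives an FPTAS for the
shortest closed walk through a prescribed subset of the vertices. Second,
suppose that the lengths are positive, that every edge is a shortest path, and
that $\alpha$ is the ratio of the largest to the smallest distance between
distinct vertices. Lemmas~\ref{lem:star} and~\ref{lem:order} give an ordering of
width at most $1+\lfloor\log_2\alpha\rfloor$, and the sets
$\partial V_{i-1}\cup\{v_i\}$ are the bags of a path decomposition of at most
that width. So the treewidth bound of $1+\lceil\log_2\alpha\rceil$
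in~\cite{DFKK} holds even for pathwidth.

We have not tried to optimize the degree of the polynomial running time. The
proof of Lemma~\ref{lem:star} depends on two hubs in one ball being a
contradiction, and so it says nothing about highway dimension~$2$ or more.

\end{document}
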